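# Nonlocal transformations of linear ordinary differential equations: Classification of the integrable polynomial couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlocal transformation turns $n$ uncoupled linear ordinary differential equations (ODEs) of order $l$ into $n$ coupled nonlinear ODEs. Gladwin Pradeep, Chandrasekar, Senthilvelan and Lakshmanan found two classes of couplings for which these equations can be solved, and raised the problem of finding others. We solve this problem for polynomial couplings of any degree, for every $n$ and every $l\ge2$. The answer is read off from one matrix formed from the exponents and coefficients of the couplings. One block triangular pattern characterizes solvability by quadratures. A wider pattern characterizes solvability by linear ODEs. In both cases we give the general solution. For every other polynomial coupling, with generic coefficients in the linear ODEs, the general solution is not classical in the sense of Painlevé and Umemura. We also obtain the same classification for Lotka–Volterra systems of any dimension.

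## I. INTRODUCTION

The Riccati and Abel chains, $(D+kx)^lx=0$ and $(D+kx^2)^lx=0$ with $D=d/dt$, are sequences of nonlinear ODEs all of whose members can be solved [1,2]. They include the modified Emden equation and special Chazy equations. Chandrasekar *et al.* [3] derived both chains from linear ODEs by a nonlocal transformation, and Gladwin Pradeep *et al.* [4] extended the construction to coupled equations. One takes monic polynomials $L_i$ of degree $l$ and nonzero constants $\alpha_i$, and substitutes
$$U_i=x_i^{\alpha_i}e^{\int f_i(x)\,dt},\qquad i=1,\dots,n,\tag{1}$$
in the linear ODEs $L_i(D)U_i=0$. The result is the rational system
$$x_i^{-\alpha_i}L_i(D+f_i)\,x_i^{\alpha_i}=0,\qquad i=1,\dots,n.\tag{2}$$

Two integrable classes were found in Ref. [4]. In both, the $f_i$ differ only by functions of $t$ and their common part is weighted homogeneous, so that a single Bernoulli equation inverts (1). Later work produced isochronous oscillators [5,6], complex oscillators [7] and contact linearizations of the chains [8]. These works give sufficient conditions. The closest necessary conditions known to us concern planar Lotka–Volterra systems. Their Liouvillian first integrals were classified in Ref. [9], and the predator–prey system was shown to have nonclassical solutions in Refs. [10,11].

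Our aim is a condition that is both necessary and sufficient. Write arbitrary polynomial couplings as
$$f_i=b_i+\alpha_i\sum_{j=1}^N c_{ji}\,x^{m_j},\tag{3}$$
where the exponents $m_j\in\mathbb N^n\setminus\{0\}$ are distinct and $c_j=(c_{j1},\dots,c_{jn})\in\mathbb C^n$. Put
$$A_{jk}=m_j\cdot c_k .\tag{4}$$
This is the matrix of the quasi-monomial formalism of Brenig and Goriely [12].

**Definition.** A square matrix $A$ is of *type R* (Riccati) if its indices can be split into ordered blocks such that

* $A_{jk}=0$ whenever $k$ lies in a later block than $j$;
* the indices carry labels $p(j)\ne q(j)$ such that, for $j,k$ in the same block,
$$A_{jk}=A_{kk}\,\big(\delta_{p(j),p(k)}-\delta_{q(j),p(k)}\big).\tag{5}$$

It is of *type B* (Bernoulli) if one can take $p\equiv1$ and $q\equiv0$, so that each diagonal block has equal rows.

A function is *Liouvillian* if it is built from constants by algebraic operations, integrals and exponentials. It is *classical* [13] if solving linear ODEs and substituting into abelian functions are allowed as well. Parameters are *generic* if they are algebraically independent over the field generated by the other coefficients of the system. Almost all parameter values are generic.

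**Theorem 1.** *Let the couplings be given by (3).*

*(a) If $A$ is of type R, then for all $l$ and all $L_i$ the general solution of (2) is obtained by solving linear ODEs and by quadratures. If $A$ is of type B, it is Liouvillian.*

*(b) Let $l\ge2$ and let the roots of the $L_i$ be generic. If the general solution of (2) is classical, then $A$ is of type R. If it is Liouvillian, then $A$ is of type B. It suffices to assume this for one solution whose trajectory is Zariski dense in phase space.*

Thus, at each fixed order $l\ge2$, the system is solvable for arbitrary constant coefficients exactly when $A$ has the stated type.

The paper is arranged as follows. Section II constructs the solutions and proves (a). Section III develops two tests for integrability. Sections IV and V apply them to two and to arbitrarily many coupled first order equations. Section VI proves (b) and works out special cases. Section VII contains final comments.

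## II. NONLOCAL CONNECTION BETWEEN LINEAR ODES AND COUPLED NONLINEAR ODES

We begin with two examples outside the classes of Ref. [4]. Both have $\alpha_1=\alpha_2=1$, and we write $x,y,U,V$ for $x_1,x_2,U_1,U_2$.

The couplings $f_1=-f_2=x-y$ turn two harmonic oscillators into the coupled modified Emden equations
$$\begin{aligned}\ddot x+2(x-y)\dot x+(\dot x-\dot y)x+(x-y)^2x+\omega_1^2x&=0,\\ \ddot y+2(y-x)\dot y+(\dot y-\dot x)y+(x-y)^2y+\omega_2^2y&=0.\end{aligned}$$
These equations, and their analogues of every order, are solved by
$$x=U\frac{z_2}{z_1},\qquad y=V\frac{z_1}{z_2},\qquad \dot z_1=Uz_2,\quad \dot z_2=Vz_1 .\tag{6}$$

The couplings $f_1=xy+x$, $f_2=xy-x$ are neither equal nor homogeneous. Two quadratures nevertheless suffice:
$$x=\frac{U}{z_2\sqrt{z_1}},\qquad y=\frac{Vz_2}{\sqrt{z_1}},\qquad z_1=1+2\!\int\! UV\,dt,\quad z_2=1+\!\int\!\frac{U\,dt}{\sqrt{z_1}}.$$

### A. Generalization

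Let all integrals start at $t_0$. Put $\eta_j=\int x^{m_j}dt$ and $\hat U_i=(U_ie^{-\int b_idt})^{1/\alpha_i}$. Then (1) is equivalent to
$$x_i=\hat U_i\exp\Big(-\sum_jc_{ji}\eta_j\Big),\qquad \dot\eta_j=\hat U^{m_j}\exp\Big(-\sum_kA_{jk}\eta_k\Big).\tag{7}$$

Let $A$ be of type R, and suppose that the $\eta_k$ of the earlier blocks are known. For indices $j$ and labels $v$ of the current block, define
$$W_j=\hat U^{m_j}\exp\Big(-\sum_{k\text{ earlier}}A_{jk}\eta_k\Big),\qquad z_v=\exp\sum_{p(k)=v}A_{kk}\eta_k,$$
where the last sum is taken within the block. The $W_j$ are known functions, and (5) turns (7) into
$$\dot z_v=\sum_{p(j)=v}A_{jj}W_j\,z_{q(j)},\quad z_v(t_0)=1,\qquad \eta_j=\int W_j\frac{z_{q(j)}}{z_{p(j)}}\,dt.\tag{8}$$
The system for $z$ is linear, as in the usual treatment of projective Riccati equations [14]. For type B its solution is $z_0=1$, $z_1=1+\int\sum_jA_{jj}W_j\,dt$.

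Proceeding block by block, we obtain $x$ from (7). The $nl$ constants in the $U_i$ fit any initial data with $x_i(t_0)\neq0$. This proves Theorem 1(a).

The same formulas hold for complex exponents, for functions $b_i(t)$, and for linear ODEs with variable coefficients. A monomial $x^{m_j}$ may also carry a factor $a_j(t)$, which then multiplies $W_j$.

### B. A graphical criterion

Call the indices *nodes*, and write $j\to k$ if $j\ne k$ and $A_{jk}\ne0$. A strongly connected component of this graph must lie within one block. Hence $A$ is of type R if and only if its restriction to each component with at least two nodes satisfies four conditions.

* **(R1)** Every $A_{kk}$ is nonzero. Rescale the columns so that $A_{kk}=1$.
* **(R2)** For $j\neq k$, either $A_{jk}=A_{kj}=1$, in which case we call $j,k$ *twins*, or both entries lie in $\{0,-1\}$.
* **(R3)** Twins have equal columns.
* **(R4)** Any two entries $-1$ in one row lie in twin columns.

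These conditions follow from (5). Conversely, (R2) and (R3) divide the nodes into classes of twins. Take $p(j)$ to be the class of $j$. Take $q(j)$ to be the class carrying the entries $-1$ of row $j$, or an unused label if there are none.

Type B means that each such component is a single class. Both types are inherited by principal submatrices.

## III. TWO TESTS FOR INTEGRABILITY

### A. Chains of differential fields

We work with algebraically closed differential fields of finite transcendence degree over $\mathbb C$. A bar denotes algebraic closure.

An extension $K\subset E$ is an *affine step* if $E=\overline{K(\phi)}$ with $\dot\phi=a\phi+b$ and $a,b\in K$. It is a *Lie step* if there is an extension $K'$ of $K$, algebraically independent of $E$ over $K$, such that $E$ is algebraic over $K'$ and finitely many constants. Model theorists call this almost internality to the constants. Affine steps are Lie steps, and both notions survive an enlargement of the base.

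A rational system $\dot w=X(w)$ over a field of constants $C$ has *property* (C) if $\overline{C(w)}$ is reached from $C$ by a finite chain of Lie steps. It has *property* (Q) if the steps can be taken affine.

We use three known facts.

**(F1)** Let $E^{(r)}$ be generated by $r$ independent copies of $E$ over $K$. For a Lie step one may take $K'=E^{(r)}$ for some $r$ [15].

**(F2)** Suppose $K'$ is independent of $M$ over $K$, but $M$ is not independent of the constants over $K'$. Then there is a Lie step $K\subsetneq E\subset M$ [15].

**(F3)** If $\overline{C(w)}$ contains a nontrivial Lie step over $C$, then some $\phi\in C(w)\setminus C$ satisfies $\dot\phi=\nu\phi$ with $\nu\in C$, or $\dot\phi=1$ [10]. The case of one variable is due to Rosenlicht [16].

Let $\Delta_r$ be the transcendence degree of $E^{(r)}$ over its own constants. By linear disjointness of constants, $\Delta_{r+1}-\Delta_r$ is the transcendence degree of $E^{(r+1)}$ over $E^{(r)}$ and the constants. Thus (F1) says that *a step is a Lie step if and only if $\Delta_r$ is bounded.*

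The next lemma is of a standard kind; compare Ref. [17].

**Lemma 1.** *Let $K\subset M'\subset M$. If a chain of Lie (affine) steps leads from a subfield of $K$ to $M$, then such a chain leads from $K$ to $M'$.*

*Proof.* Enlarging the base gives a chain $K=K_0\subset\dots\subset K_h=M$. It is enough to find one nontrivial step inside $M'$ when $M'\ne K$.

For Lie steps, let $K_i$ be the last field independent of $M'$ over $K$. Choose the extension $K'$ for the step $K_i\subset K_{i+1}$ independent of $M$ over $K_i$. Then (F2) applies to $M'$ and $K'$.

For affine steps we use induction on $h$. Let $K_1=\overline{K(\vartheta)}$ be a nontrivial first step. If $\vartheta\in M'$, we are done. Otherwise induction gives $\phi\in\overline{M'(\vartheta)}\setminus K_1$ with $\dot\phi=a\phi+b$ and $a,b\in K_1$.

Expand $\phi$ as a Puiseux series in $1/\vartheta$ over $M'$. Some coefficient lies outside $K$, since $\phi\notin K_1$. After an affine change over $K_1$ we may assume $\phi=\phi_0+o(1)$ with $\phi_0\in M'\setminus K$. Since $\dot\vartheta/\vartheta=O(1)$, we have $\dot\phi=\dot\phi_0+o(1)$. As $1$ and $\phi_0$ are linearly independent over $K$, both $a$ and $b$ are $O(1)$. Their constant terms give $\dot\phi_0=a_0\phi_0+b_0$. ∎

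Classical functions lie in towers of algebraic and strongly normal extensions [13], and the latter give Lie steps. A Zariski dense solution embeds $\mathbb C(w)$ in such a tower. By Lemma 1, one dense classical solution implies (C), and one dense Liouvillian solution implies (Q).

All our systems will be brought to the form
$$\dot y_i=y_i\big(\lambda_i-R_i(y,\lambda)\big),\qquad i=1,\dots,d,\tag{9}$$
where $R_i$ is polynomial in $\lambda$, rational in $y$, and regular and zero at $y=0$. For generic $\lambda$ the linear part has no rational first integral. Taking lowest order terms shows that (9) has none either. Dense trajectories therefore exist [18], and it remains to determine when (C) or (Q) holds.

Generic parameter vectors are conjugate under field isomorphisms, and $\overline{\mathbb C(\epsilon)}\cong\mathbb C$ over any countable subfield. So a property that holds for one generic $\lambda$ holds for all of them, including those with entries in $\mathbb C(\epsilon)$.

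### B. Averaging

Specialization arguments for irreducibility appear in Ref. [19]. We need a version with a fast phase.

**Lemma 2.** *Let $e\geq1$ be an integer. Let $G(\epsilon,\tau,w)$ be rational and regular at $\epsilon=0$, and let $G_0=G|_{\epsilon=0}$ be a Laurent polynomial in $\tau$ with constant term $Z(w)$. If*
$$\dot\tau=\tau,\qquad \dot w=\epsilon^eG\tag{10}$$
*has property (C) or (Q) over $\overline{\mathbb C(\epsilon)}$, then $\dot w=Z(w)$ has the same property.*

*Proof.* Put $\Lambda=\overline{\mathbb C(w)}$, $\Phi=\overline{\Lambda(\tau)}$ and $M=\overline{\Phi(\epsilon)}$. Expand elements of $M$ as Puiseux series in $\epsilon$ over $\Phi$, and elements of $\Phi$ as Puiseux series in $\tau$ over $\Lambda$. Write $[g]$ for the coefficient of $\tau^0$. This operation is $\Lambda$-linear, commutes with $\partial_w$, and annihilates $\tau\partial_\tau g$.

*The limiting chain.* Lemma 1 gives a chain $\overline{\mathbb C(\epsilon,\tau)}=E_0\subset\dots\subset E_h=M$. Let $\Phi_i$ be the field of values at $\epsilon=0$ of the regular elements of $E_i$. It is algebraically closed and stable under $\partial_\tau$.

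Taking such values cannot raise the transcendence degree of an extension, and it preserves that of $M/\mathbb C(\epsilon)$. Therefore:

$(*)$ it preserves the transcendence degree of every intermediate extension.

Let $\mathcal W_i$ be the $\Phi$-span of the gradients $\nabla_wg$, $g\in\Phi_i$. An element of $\Phi$ lies in $\Phi_i$ exactly when its gradient lies in $\mathcal W_i$. Since $\mathcal W_i$ is stable under $\partial_\tau$, its reduced echelon basis does not depend on $\tau$. This has two consequences.

* All $\tau$-coefficients of elements of $\Phi_i$ lie in $\Lambda_i=\Lambda\cap\Phi_i$, so $\Phi_i=\overline{\Lambda_i(\tau)}$.
* If $g\in\Phi$ and $\partial_\tau g\in\Phi_i$, then $g-[g]\in\Phi_i$.

*Adapted coordinates.* Choose a transcendence basis $\xi^0$ of $\Lambda$ adapted to the $\Lambda_i$. Lift each member belonging to $\Lambda_i$ to an element $\xi_k\in E_i$.

Suppose the first $\tau$-dependent term of $\xi_k$ is $\epsilon^\beta g$ with $\beta<e$. Then $\epsilon^{-\beta}\dot\xi_k$ has the value $\tau\partial_\tau g$, so $g-[g]\in\Phi_i$. Express $g-[g]$ as an algebraic function of $(\tau,\xi^0)$, evaluate it at $(\tau,\xi)$, and subtract $\epsilon^\beta$ times the result from $\xi_k$. By Hensel's lemma this creates no new denominators in the exponents of $\epsilon$.

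After finitely many corrections, $\xi$ is independent of $\tau$ modulo $\epsilon^e$. Then $\dot\xi=\epsilon^eH$, where $H_0=G_0\cdot\nabla\xi^0+\tau\partial_\tau(\cdots)$. So in the coordinates $\xi$ the system still has the form (10), now with algebraic coefficients, and its average is still $Z$. It is block triangular with respect to the chain. In particular each $\Lambda_i$ is stable under $Z$.

*Lie steps.* The field $E_i^{(r)}$ belongs to the system formed by the earlier blocks and $r$ copies of the $i$th block. This system has the form (10), and its average defines $\Lambda_i^{(r)}$.

Let $I=I_0+\cdots$ be an algebraic first integral of it. The orders $\epsilon^0$ and $\epsilon^e$ give
$$\partial_\tau I_0=0,\qquad \tau\partial_\tau I_e+H_0\cdot\nabla I_0=0.$$
Averaging yields $ZI_0=0$. By $(*)$, applied to this system, the number of independent first integrals does not drop. Hence $\Delta_r$ remains bounded for $\Lambda_{i-1}\subset\Lambda_i$.

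*Affine steps.* Let $z$ be the one new coordinate of $E_i$, and let $\dot\phi=a\phi+b$ define the step. For two sufficiently general numbers $z_0,z_1$, replace $\phi$ by
$$\frac{\phi-\phi|_{z_0}}{\phi|_{z_1}-\phi|_{z_0}}.$$
This is an affine change over $E_{i-1}$. Now $\phi$ is regular at $\epsilon=0$, and $\phi_0$ depends on $z$.

At $z_0$ and $z_1$ we have $\partial_\tau\phi=0$, so evaluating the equation there gives $a,b=O(\epsilon^e)$. Hence $\partial_\tau\phi_0=0$. The average of the order $\epsilon^e$ is $Z\phi_0=[a_e]\phi_0+[b_e]$, which is an affine step over $\Lambda_{i-1}$. ∎

### C. Resonances

The second test follows Poincaré's idea of reading obstructions from resonant terms. Write $\theta_i=y_i\partial/\partial y_i$.

Let $\mu_1,\dots,\mu_r\in\mathbb N^d$. Assume that each $y^{\mu_j}$ has a *private variable*, which occurs in it to the first power and does not occur in the others. Give the $y_i$ positive integer weights $\omega_i$ such that all $y^{\mu_j}$ have the same weight $e$.

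Call $\lambda\in\mathbb Z^d$ *resonant* if the $\mu_j$ are exactly the nonzero $\beta\in\mathbb N^d$ of weight at most $e$ with $\beta\cdot\lambda=0$. Any $\beta\in\mathbb N^d$ in the span of the $\mu_j$ is a sum of them. Hence resonant vectors are Zariski dense in the subspace $\{\lambda:\mu_j\cdot\lambda=0\text{ for all }j\}$.

For resonant $\lambda$, finitely many polynomial Poincaré–Dulac substitutions bring the vector field (9) to the form
$$\lambda\cdot\theta-\sum_jy^{\mu_j}\,\gamma_j\cdot\theta+(\text{terms of weight}>e).$$

**Lemma 3.** *If (9) has property (C) or (Q) for generic $\lambda$, then so does the Lotka–Volterra system with matrix $(\mu_j\cdot\gamma_k)$ and generic growth rates.*

*Proof.* Use the parameters $\lambda+\epsilon^e\lambda'$, with $\lambda$ resonant and $\lambda'$ generic, and make the same substitutions. Adjoin $\tau$ with $\dot\tau=\tau$, and put $y_i=\epsilon^{\omega_i}\tau^{\lambda_i}w_i$. We obtain (10) with
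$$Z=\lambda'\cdot\theta-\sum_jw^{\mu_j}\gamma_j\cdot\theta.$$
Under $Z$ the monomials $\zeta_j=w^{\mu_j}$ satisfy $\dot\zeta_j=\zeta_j\big(\mu_j\cdot\lambda'-\sum_k(\mu_j\cdot\gamma_k)\zeta_k\big)$. Apply Lemmas 2 and 1. ∎

## IV. INTEGRABLE TWO COUPLED FIRST ORDER ODES

We first need a fact about a single equation.

**Lemma 4.** *Suppose $\dot z=z(\lambda-g(z))$ has property (C) for generic $\lambda$.*

*(i) If $g$ is a nonzero polynomial with $g(0)=0$, then $g$ is a monomial.*

*(ii) If $g=z^p+Cz^q$ with integers $p>0>q$ and $C\ne0$, then $q=-p$.*

*Proof.* By (F3), the residues of $dz/(z(\lambda-g))$ have rational ratios. At a root of $g=\lambda$ the residue is $-1/(zg')$.

In case (i) the residue at $0$ is $1/\lambda$. So $zg'/g$ takes a rational value at a generic point, and is constant.

In case (ii), the ratios of the values of $zg'$ at the roots are independent of $\lambda$. As $\lambda\to\infty$, $zg'/\lambda$ tends to $p$ at the large roots and to $q$ at the small ones. Thus $zg'$ takes exactly two values, with ratio $p/q$. Monodromy in $\lambda$ is transitive on the roots, so it exchanges these values. Hence $(p/q)^2=1$. ∎

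**Lemma 5.** *Let $bc\ne0$ and let $\lambda_1,\lambda_2$ be generic. If*
$$\dot x=x(\lambda_1-ax-by),\qquad \dot y=y(\lambda_2-cx-dy)$$
*has property (C), then $(c,d)=\pm(a,b)$. If it has property (Q), then $(c,d)=(a,b)$.*

*Proof.* Assume $(c,d)\ne(a,b)$. We first show that the axes are the only invariant algebraic curves.

Let $\dot P=\kappa P$, with $P$ irreducible and not a multiple of $x$ or $y$. At the origin the eigenvalues are linearly independent over $\mathbb Q$. The same holds at $(\lambda_1/a,0)$ if $a\neq0$, and at $(0,\lambda_2/d)$ if $d\ne0$. At each of these points the system is formally linearizable and has just two formal invariant curves, which are smooth and transverse.

We may therefore take $P(0,0)=1$. Restriction to the axes gives
$$\kappa=-n_1ax-n_2dy,\qquad n_1,n_2\in\{0,1\}.$$
The coefficients of $P=\sum p_{ij}x^iy^j$ satisfy
$$(i\lambda_1+j\lambda_2)p_{ij}=u_{i-1,j}\,p_{i-1,j}+v_{i,j-1}\,p_{i,j-1},$$
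$$u_{ij}=(i-n_1)a+jc,\qquad v_{ij}=ib+(j-n_2)d.$$
Thus $p_{ij}$ is a sum over lattice paths from $(0,0)$ to $(i,j)$. An $x$-step contributes a weight $u$, a $y$-step contributes a weight $v$, and each point reached contributes its denominator. Since $P\ne1$, we have $\kappa\ne0$. By symmetry and scaling we may assume $n_1=a=1$.

The residue of $p_{1j}$ at $\lambda_1=0$ is a nonzero multiple of $\prod_{r<j}v_{1r}$. Since $P$ is a polynomial, some $v_{1r}$ vanishes. Hence $d\ne0$, and after scaling to $d=1$, $b$ is a nonzero integer with $b\le n_2$.

If $n_2=1$, then by symmetry $c$ is a nonzero integer with $c\le1$. If $n_2=0$, the only path of nonzero weight to $(i,1)$ runs through $(1,0)$ and $(1,1)$. Then some $u_{i1}=i-1+c$ with $i\geq1$ vanishes, so $c$ is a negative integer. Since $b=c=1$ is excluded, we may assume $c<0$ in both cases.

Consider a path of nonzero weight. The integer $u$ starts at $-1$, rises by one at each $x$-step, and falls at each $y$-step. So every $x$-step has negative weight.

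* If $b<0$, every $y$-step has negative weight for the same reason. The path $x,y,x,y,\dots$ never meets a zero weight.
* If $b=1$, then $n_2=1$ and $u_{10}=v_{10}=0$. Every path of length at least two starts with $y,x$, and its later $y$-steps have positive weight. The path $y,x,y,y,\dots$ never meets a zero weight.

For positive $\lambda_1,\lambda_2$, all contributions to a given $p_{ij}$ therefore have the same sign. Infinitely many $p_{ij}$ are nonzero, which is a contradiction.

The function $\phi$ of (F3) is therefore a Laurent polynomial. The equation $\dot\phi=1$ fails at lowest degree. So $\dot\phi=\nu\phi$, and $\phi$ is a monomial. The rows $(a,b)$ and $(c,d)$ then have a rational ratio. After scaling they are $(p,p)$ and $(q,q)$, with distinct nonzero integers $p,q$ and $p>0$.

Put $\lambda=(p,q)\lambda_0+\epsilon\lambda'$ with $\lambda_0,\lambda'$ generic, multiply the vector field by $\epsilon$, and apply Lemma 2. In the limit $x=z^p$ and $y=Cz^q$, where $C$ is constant and
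$$\dot z=z(\lambda_0-z^p-Cz^q).$$
Lemmas 1 and 4 give $q=-p$. This proves the first assertion.

Finally, scale the rows to $(1,-1)$ and $(-1,1)$. Then $v=xy$ satisfies $\dot v=(\lambda_1+\lambda_2)v$, and $x=\dot\psi/\psi$ gives $\ddot\psi-\lambda_1\dot\psi=v\psi$. In the variable $\sqrt v$ this reduces to Bessel's equation of order $\lambda_1/(\lambda_1+\lambda_2)$. By Liouville's theorem [20], that equation has a nonzero Liouvillian solution only if its order is half an odd integer. So (Q) fails. ∎

## V. INTEGRABLE ARBITRARY $N$-COUPLED FIRST ORDER ODES

Consider a finite set $S$ of nodes $(m_j,c_j)$ with the matrix (4). The vector fields $F_j=y^{m_j}c_j\cdot\theta$ satisfy
$$[F_a,F_j]=y^{m_j+m_a}(A_{ja}c_j-A_{aj}c_a)\cdot\theta .$$

A *pivot at $a$* deletes the node $a$ and replaces $F_j$ by $[F_a,F_j]$ for all $j$ in some subset $J\subset S\setminus\{a\}$. We denote the resulting nodes by $(m_j',c_j')$. If $J=\{j\}$, we say that $a$ and $j$ are *merged*.

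Fix one of the types R and B, and call a set of nodes *bad* if its matrix is not of that type.

**Lemma 6.** *Let $S$ be a minimal bad set with $N\ge3$ nodes, no two of whose exponents are proportional. Then there is a node $a$ such that the exponents $m_j$, $j\ne a$, are linearly independent and some pivot at $a$ is bad.*

*Proof.* By minimality, $S$ is strongly connected. We shall use three observations.

(O1) On a shortest path $j_0\to\dots\to j_r$, the exponents $m_{j_0},\dots,m_{j_{r-1}}$ are independent. Indeed, their products with $c_{j_1},\dots,c_{j_r}$ form a nonsingular triangular matrix. For the same reason, all exponents on a shortest cycle through a node $k$ with $A_{kk}=0$ are independent.

(O2) Suppose $i\to u\to v\to k$ and $A_{iv}=A_{uk}=0$, as on a shortest path. Merging $u$ and $v$ gives a node $*$ with $i\to*\to k$. This merger is a pivot at either $u$ or $v$.

(O3) Suppose $A_{jj}=A_{kk}=1$ and $j\leftrightarrow k$. Since pairs are not bad, $A_{jk}=A_{kj}=\pm1$. The merged node is $*=(m_j+m_k,\pm(c_j-c_k))$, and $A_{**}=0$. By (R1), the pivot is bad whenever $*$ lies on a cycle.

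In Cases 1–5 we assume that $S$ is not of type R, and we find a pivot that is not of type R.

**Case 1: some $A_{kk}=0$.** By minimality, $S$ is a shortest cycle through $k$. Its exponents are independent by (O1). Merging two consecutive nodes other than $k$ leaves $k$ on a cycle, which violates (R1).

From now on we normalize $A_{kk}=1$.

**Case 2: $N=3$.** Any two exponents are independent, so any bad pivot will do. Suppose all pivots are of type R. We show that $S$ is then of type R.

If there is no two-way pair, $S$ is a cycle $1\to2\to3\to1$. The pivots at $2$ with $J=\{1\},\{3\},\{1,3\}$ have the normalized off-diagonal entries
$$(A_{23},A_{31}),\qquad(A_{12},A_{31}),\qquad(A_{12}+1,A_{31}).$$
Condition (R2) forces $A_{12}=A_{23}=A_{31}=-1$.

If there is exactly one two-way pair, the third node receives an arrow from one member and sends an arrow to the other. By (O3), merging the pair is bad, contrary to our assumption.

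Otherwise we may assume $A_{12}=A_{21}=s$ and $A_{13}=A_{31}=s'$, with $s,s'=\pm1$. Put $u=A_{23}$ and $v=A_{32}$. By (O3), the three pivots at $1$ with $J\neq\emptyset$ give
$$(u+s')(v-s')=(u-s)(v+s)=(u+s'-s-1)(v+s-s'-1)=0.$$
If $s=s'$, then $u=v=1$. If $s=1=-s'$, then $v=-1$, and the pair $\{2,3\}$ gives $u\in\{0,-1\}$. The remaining choice of signs is symmetric. All the matrices obtained satisfy (R1)–(R4).

In Cases 3–5 we have $N\ge4$.

**Case 3: (R2) fails.** There is a one-way arrow $j\to k$ with $A_{jk}\ne-1$. By minimality, $S$ is a shortest path from $k$ to $j$.

By (O1), the exponents satisfy at most one linear relation. Such a relation involves at least three nodes, and hence an interior node $a$ of the path. If there is no relation, let $a$ be any interior node. Merge $a$ with an adjacent interior node. By (O2), the offending arrow remains on a cycle.

**Case 4: (R2) holds and (R3) fails.** Let $j,k$ be twins with different columns. Among the nodes $i$ with $A_{ij}\ne A_{ik}$, choose one at least distance from $\{j,k\}$. We may write a shortest path to it as $j\to j_1\to\dots\to j_r=i$. By minimality, this path and $k$ make up $S$, so $r\ge2$.

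The vector $c_j-c_k$ is orthogonal to every exponent on the path except $m_i$. With (O1), this shows that the exponents other than $m_k$ are independent.

Take $a=k$ and merge it with $j$. Then $i\to*$. We also have $*\to j_1$ unless $\{A_{jj_1},A_{kj_1}\}=\{1,-1\}$. In that event $j_1$ would be a twin of exactly one of $j,k$, which contradicts $A_{j_1j}=A_{j_1k}$. So (O3) applies.

**Case 5: (R2) and (R3) hold, and (R4) fails in row $i$.** There are no twins. Otherwise, delete the twin whose distance to $i$ is larger, or either one if the distances are equal. By (R3), every remaining node still reaches $i$, and (R4) still fails in the component of $i$. This contradicts minimality.

Hence $A=I-B$, where $B$ is an irreducible matrix of zeros and ones with some row sum at least $2$. By the Perron–Frobenius theorem, $B$ has an eigenvalue $\rho>1$.

In a proper subset of $S$, each component is a single node or a simple cycle. So every proper principal minor of $A$ is $0$ or $1$. If $\det A\geq0$, then $\det(tI+A)>0$ for all $t>0$, which fails at $t=\rho-1$. Thus $\det A<0$, all exponents are independent, and any bad pivot will do.

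Suppose some node $a$ belongs to no two-way pair. Pivot at $a$ with $J=\{j:j\to a\}$. Up to the signs of columns the result is $I-B'$, where $B'_{jk}=B_{jk}+B_{ja}B_{ak}$. The matrix $B'$ is irreducible, has zero diagonal, and has a row sum at least $2$. So this pivot is bad.

Suppose next that an outside node points to exactly one member of a two-way pair. Merging that pair cancels no outgoing arrow, so (O3) applies.

One of these two situations must occur. If neither does, take a two-way pair and a nearest outside node pointing to both its members. The pair and a shortest path $j_0\to\dots\to j_r$ from the pair to that node violate (R4). So they make up $S$, and $r\ge2$. Only $j_{r-1}$ points to $j_r$, so these two nodes form a two-way pair. But $j_{r-2}$ points to exactly one of them, a contradiction.

**Case 6: $S$ is of type R but not of type B.** The graph of twin classes contains a simple cycle. Choose one node from each of its classes that points to the next class. By minimality, $S$ is the resulting cycle, whose arrows all have weight $-1$. By (O1), any $N-1$ exponents are independent. Merging two neighbours gives a shorter cycle of the same kind, which is not of type B. ∎

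**Theorem 2.** *For generic growth rates, the Lotka–Volterra system*
$$\dot y_j=y_j\Big(\lambda_j-\sum_{k=1}^NA_{jk}y_k\Big)$$
*has property (C) if and only if $A$ is of type R. It has property (Q) if and only if $A$ is of type B.*

*Proof.* Sufficiency is Theorem 1(a) with $l=1$. For necessity we use induction on $N$. Here the $m_j$ are the unit vectors. The case $N=1$ is trivial, and $N=2$ is Lemma 5.

Lemma 3 with $\mu_j=m_j$, for $j$ in any subset, shows that principal submatrices inherit the property.

Pivots inherit it too. Take $\mu_j=m_j'$ for $j\ne a$, with private variable $y_j$. Removing the nonresonant term $F_a$ changes $F_j$ into $F_j-\lambda_a^{-1}[F_a,F_j]+\cdots$. Removing the remaining nonresonant terms does not affect the resonant terms linear in the private variables. Hence $\gamma_j$ is a nonzero multiple of $c_j'$.

By induction, all proper principal submatrices and all pivots have the required type. By Lemma 6, so does $A$. ∎

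## VI. INTEGRABLE COUPLED $l$TH ORDER NONLINEAR ODES

### A. Proof of Theorem 1(b)

Let $\rho_{i1},\dots,\rho_{il}$ be the roots of $L_i$, and write $U_i=\sum_re_{ir}$ with $\dot e_{ir}=\rho_{ir}e_{ir}$. Put $s_{ir}=e_{ir}/e_{i1}$ for $r\ge2$, and $\sigma_i=\sum_{r\ge2}s_{ir}$.

The ratios $U_i^{(k)}/U_i$, $1\le k<l$, are related to the $s_{ir}$ by an invertible projective map. By (1), they also equal $\alpha_ix_i^{(k)}/x_i$ plus rational terms in lower derivatives. So $(x,s)$ are birational coordinates on the phase space of (2), in which
$$\alpha_i\frac{\dot x_i}{x_i}=\rho_{i1}+\frac{\dot\sigma_i}{1+\sigma_i}-f_i(x),\qquad \dot s_{ir}=\nu_{ir}s_{ir},\qquad \nu_{ir}=\rho_{ir}-\rho_{i1}.$$

Set $x_i=y_i(1+\sigma_i/\alpha_i)$ and $\lambda_i=(\rho_{i1}-b_i)/\alpha_i$. The vector field becomes
$$\lambda\cdot\theta+\sum_{i,r}\nu_{ir}s_{ir}\partial_{s_{ir}}-\sum_jF_j-\sum_{i,j}\frac{m_{ji}}{\alpha_i}\sigma_iF_j+O(s^2).\tag{11}$$
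It has the form (9), with generic parameters $(\lambda,\nu)$. We assume that it has property (C) or (Q), and use "bad" for type R or B accordingly.

**Step 1.** *Each ray contains at most one exponent $m_j$ with $A_{jj}\ne0$.*

Let $m$ be the primitive vector of the ray. Choose an integer vector $\lambda^0$ orthogonal to $m$ and to no exponent off the ray. Replace $\lambda$ by $\lambda+\lambda^0/\epsilon$ and $s$ by $\epsilon s$. Multiply (11) by $\epsilon$, adjoin $\tau$ with $\dot\tau=\tau$, and put $y_i=\tau^{\lambda_i^0}w_i$.

Averaging retains only the $F_j$ on the ray. In the averaged system, $z=w^m$ satisfies
$$\dot z=z\Big(m\cdot\lambda-\sum_{m_j=qm}\frac{A_{jj}}{q}z^q\Big).$$
The claim follows from Lemmas 2, 1 and 4(i).

**Step 2.** *A set $T$ of nodes with independent exponents is not bad. Moreover, let $a\notin T$, and suppose that*
$$m_j\cdot c_{a'}=0\quad\text{for all }j\in T\cup\{a\}\text{ and all }a'\ne a\text{ with }m_{a'}\in\mathbb Qm_a.\tag{12}$$
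*Then no pivot of $T\cup\{a\}$ at $a$ is bad.*

We prove the second assertion first. Write $m_j'=m_j+k_jm_a$ with $k_j\in\{0,1\}$. By independence, there are distinct indices $i(j)$, $j\in T$, with $m_{j,i(j)}\ne0$. Apply Lemma 3 to the monomials $y^{m_j'}s_{i(j),2}$. The private variables $s_{i(j),2}$ exist because $l\ge2$. The resonance conditions determine the $\nu_{i(j),2}$ and leave $\lambda$ free.

To compute $\gamma_j$, first linearize the part of (11) at $s=0$. This is done by the formal automorphism $\Psi=1+\cdots$ with $\Psi(\lambda\cdot\theta-\sum F_j)=(\lambda\cdot\theta)\Psi$. Solving this equation degree by degree gives
$$\Psi=\sum_{r\ge0}\ \sum_{j_1,\dots,j_r}\frac{(-1)^rF_{j_1}\cdots F_{j_r}}{\prod_{h=1}^r\lambda\cdot(m_{j_1}+\dots+m_{j_h})}.\tag{13}$$
The later removal of nonresonant terms containing $s$ does not change the resonant terms linear in $s$. Hence $y^{m_j'}\gamma_j\cdot\theta$ is the component with exponent $m_j'$ of
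$$\alpha_{i(j)}^{-1}\sum_km_{k,i(j)}\,\Psi F_k\Psi^{-1}.$$
In particular, $\gamma_j$ is a rational function of $\lambda$.

By Lemma 3 and Theorem 2, the matrix $(m_j'\cdot\gamma_k(\lambda))$ has the required type for a Zariski dense set of $\lambda$. There are only finitely many patterns of blocks and labels, so one pattern holds identically in $\lambda$. A fixed pattern imposes linear conditions on each column separately. We may therefore take limits and extract coefficients, column by column, without leaving the pattern.

Let $\lambda$ tend to infinity in a general direction orthogonal to $m_a$, keeping $\ell=\lambda\cdot m_a$ fixed. A term of (13) survives only if all its exponents lie on the ray of $m_a$.

We need only the action on monomials whose exponents lie in the span of $m_a$ and the $m_j$, $j\in T$. By (12), the other fields on the ray annihilate these monomials. On them, $\Psi$ tends to $\exp(-F_a/\ell)$.

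The limit of $y^{m_j'}\gamma_j\cdot\theta$, acting on these monomials, is thus a polynomial in $1/\ell$. Its coefficient of $\ell^{-k_j}$ is
$$(-1)^{k_j}\,\frac{m_{j,i(j)}}{\alpha_{i(j)}}\,(\operatorname{ad}F_a)^{k_j}F_j .$$
This is a nonzero multiple of $y^{m_j'}c_j'\cdot\theta$. So the pivot has the required type.

For the first assertion, take all $k_j=0$ and let $\lambda$ tend to infinity in a general direction. Then $\Psi\to1$, and the same argument applies.

**Step 3.** *The matrix $A$ is not bad.*

No node with $A_{kk}=0$ lies on a cycle. Indeed, a shortest cycle through it would be bad and would have independent exponents by (O1), contrary to Step 2.

Suppose $S$ is a minimal bad set. It is strongly connected, so its diagonal entries are nonzero. By Step 1, no two of its exponents are proportional. By Step 2, it has at least three nodes. Lemma 6 now gives a node $a$ with a bad pivot, such that $T=S\setminus\{a\}$ has independent exponents.

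Let $a'$ be another node on the ray of $m_a$. Then $A_{a'a'}=0$ by Step 1. Also $a'\to a$, since $A_{aa}\ne0$. If a node of $S$ pointed to $a'$, then $a'$ would lie on a cycle, which is impossible. Hence (12) holds, and the bad pivot contradicts Step 2. ∎

### B. Special cases

The following statements hold at each order $l\ge2$, for generic $L_i$.

**Case 1: a common coupling.** Let $f_i=b_i+\sum_ja_jx^{m_j}$ with $a_j\neq0$. Then $A_{jk}=d_ja_k$, where $d_j=\sum_im_{ji}/\alpha_i$. The general solution is Liouvillian exactly when the nonzero $d_j$ are all equal. It is classical exactly when they are equal up to sign.

Take the coupling $(a_1x_1^p+a_2x_2^q)^m$ of Ref. [4], with positive integers $p,q,m$ and $a_1a_2\ne0$. The restriction $p/\alpha_1=q/\alpha_2$ imposed there is necessary for quadratures. There is exactly one further classical possibility, namely $p/\alpha_1=-q/\alpha_2$ with $m=1$ or $2$.

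**Case 2: Riccati and Abel chains with unequal couplings.** Let $\alpha_i=1$ and $f_i=\sum_ka_{ik}x_k^p$. Then $A=p\,(a_{ik})$, so the criterion applies to the coupling matrix itself.

For $n=2$, the general solution is Liouvillian exactly when $a_{12}a_{21}=0$ or $f_2=f_1$. The only other classical case is $f_2=-f_1$. In particular, the linear system in (6) cannot in general be replaced by quadratures.

## VII. FINAL COMMENTS

We have determined all polynomial couplings for which the nonlocal transformation (1) gives a solvable system of order $l\ge2$ with arbitrary constant coefficients. Formulas (7) and (8) solve every one of them, and allowing abelian functions adds no further case. Nonnegative rational exponents are covered too, since one can replace $x_i$ by a root of $x_i$ and change $\alpha_i$ accordingly. The form of the answer recalls the classification of exponential potentials by Kozlov and Treshchev [21], although the notion of integrability there is different.

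Three questions remain outside the theorem.

1. Particular values of the roots of $L_i$ may give additional solvable equations.
2. Integrability through first integrals, with the solution left implicit, is a different property and is not classified here.
3. For nonpolynomial or time dependent couplings, Sec. II gives only sufficient conditions.
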